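\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{hyperref}
\usepackage{bm}
\usepackage{upgreek}

\hypersetup{hidelinks}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MPH}[1]{{}_{#1}\mathrm{MPH}^{*}}
\newcommand{\MVPH}[1]{{}_{#1}\mathrm{MVPH}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\balpha}{\boldsymbol{\upalpha}}
\newcommand{\bxi}{\boldsymbol{\upxi}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bx}{\mathbf{x}}
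\newcommand{\bv}{\mathbf{v}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Undecidability of Membership in Kulkarni's Multivariate Phase-Type Class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that O'Cinneide's characterization of phase-type distributions has no effective counterpart in five or more dimensions. For every $n\ge5$, no algorithm decides from the Laplace transform whether an $n$-variate law belongs to Kulkarni's class $\MPH{}$. This remains true for laws that have a rational transform of bounded degree and a strictly positive analytic density, belong to the projection-defined class $\MVPH{}$, satisfy the factorization condition of Peralta~\cite{peralta}, and admit a Markov reward representation with countably many states. The proof has two parts. First, we characterize $\MPH{}$ within a family of mixed Erlang laws: a finite representation exists exactly when an associated measure on cubic forms can be replaced by a polyhedral one. Second, we reduce the halting problem to this question, through a transport problem with three prescribed marginals. It follows that the minimal order of a representation has no computable bound, and that positive realizability of rational functions in five commuting variables is undecidable.
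\end{abstract}

\section{Introduction}

A phase-type (PH) distribution is the law of the absorption time of a finite Markov chain~\cite{neuts,bnbook}. Although the definition asks for the existence of a chain of unspecified size, membership can be recognized from the distribution alone. By O'Cinneide's theorem~\cite{ocinneide}, a law on $(0,\infty)$ with rational Laplace transform is PH exactly when its density is strictly positive and its transform has a unique pole of maximal real part. Once positivity is known, it suffices to compare the roots of one polynomial.

The standard multivariate extension is Kulkarni's class $\MPH{}$~\cite{kulkarni}, which generalizes the construction in~\cite{assaf}. Here each coordinate is a reward that a common finite chain accumulates before absorption. It is natural to ask for the corresponding intrinsic description: which laws on $\R_+^n$ with rational transform belong to $\MPH{}$?

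Bladt and Nielsen~\cite{bn} introduced the class $\MVPH{}$ of laws whose non-negative projections are all PH, and left open whether it equals $\MPH{}$. Equality would have answered the question, since O'Cinneide's theorem applies to each projection. Peralta~\cite{peralta} recently proved that the two classes differ for $n\ge3$. He showed that the leading homogeneous part of the denominator of an $\MPH{}$ transform is a product of linear forms, and found a Wishart trace law in $\MVPH{}$ for which this fails. He also proved that every rational Laplace transform has a representation of Kulkarni's form if the signs are unrestricted, and suggested looking for further algebraic criteria for $\MPH{}$. Other limitations of the class were found in~\cite{ocinneidelimits}, and the failure of the analogue of O'Cinneide's theorem for arrival processes is shown in~\cite{peraltarap}. These works exhibit particular obstructions, and leave open whether a complete set of criteria exists.

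We prove that no effective set of criteria exists when $n\ge5$. Our main result, Theorem~\ref{thm-main}, associates with each input of a universal Turing machine an explicit rational Laplace transform, whose law belongs to $\MPH{}$ if and only if the machine halts. The transforms have bounded degree. All the laws have strictly positive analytic densities, lie in $\MVPH{}$, and pass Peralta's test. They are even generated by Markov chains with countably many states and a common holding rate. The only question is whether finitely many states suffice, and that question is undecidable. In particular, no algorithmically generated list of checkable necessary conditions, even an infinite one, characterizes $\MPH{}$.

The main difficulty is to extract information from an arbitrary representation, most of whose poles may cancel in the transform. We expand the transform at a boundary point of its domain of convergence. For a suitable family of laws, each communicating class that contributes to the leading term determines a cubic form. These forms are the vertices of a piecewise polynomial measure, whose one-dimensional images under evaluation are prescribed by the law. This gives an exact criterion for $\MPH{}$ in that family (Theorem~\ref{thm-criterion}). We then prescribe the images in such a way that the measure has to contain the entire run of the machine. For this step we use Moore's encoding of Turing machines by piecewise affine maps of the plane~\cite{moore}, see also~\cite{koiran}, and adapt a device of De Loera and Onn~\cite{deloera1,deloera2} for encoding linear constraints in three-way tables.

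The result also has a discrete form. Phase-type laws are closely related to $\R_+$-rational power series~\cite{maier}, which in one variable are characterized by Soittola's theorem~\cite{soittola}. Extending that theorem to several commuting variables is a known open problem; see~\cite{melczer} for the version with integer weights. We show that $\R_+$-rationality is undecidable in five commuting variables. This differs from undecidability results for the signs of coefficients, such as those in~\cite{moments}, because all our series have non-negative coefficients.

Section~\ref{sec-defs} fixes the terminology. Section~\ref{sec-criterion} proves the criterion for mixed Erlang laws, and Section~\ref{sec-marginals} encodes a computation in a marginal problem on $\R^3$. Section~\ref{sec-main} joins the two and derives the consequences. Section~\ref{sec-remarks} discusses what remains open.

\section{Definitions and preliminaries}
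\label{sec-defs}

We follow the notation of~\cite{peralta}. Thus $\Delta(\bv)$ is the diagonal matrix with diagonal $\bv$, and a left subscript on a class gives the number of variates. Measures are finite, and are non-negative unless called signed. We write $f_*\mu$ for the image of $\mu$ under $f$, and $\widehat\mu(\bv)=\int e^{\langle\bv,\bx\rangle}\mu(d\bx)$ when $\mu$ has compact support.

\begin{definition}[$\MPH{n}$ and $\MVPH{n}$]
A random vector $\bm X$ in $\R_+^n$ belongs to $\MPH{n}$ if, for some order $m$,
\begin{equation}\label{eq-kulkarni}
 \E e^{-\langle\bs,\bm X\rangle}=p_0+\balpha\bigl(\Delta(\mathbf K\bs)-\mathbf T\bigr)^{-1}\mathbf t,\qquad \bs\in\R_+^n.
\end{equation}
Here $\balpha$ is a sub-probability row vector, $\mathbf T$ is an $m\times m$ transient subgenerator, $\mathbf K\in\R_+^{m\times n}$, $\mathbf t=-\mathbf T\mathbf 1$ and $p_0=1-\balpha\mathbf 1$. Equivalently, $\bm X$ is distributed as the total reward of the chain $(\balpha,\mathbf T)$ when coordinate $j$ grows at rate $\mathbf K_{ij}$ in state $i$. The vector belongs to $\MVPH{n}$ if $\langle\mathbf a,\bm X\rangle$ is PH for all $\mathbf a\in\R_+^n\setminus\{0\}$.
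\end{definition}

We use the following direction of O'Cinneide's theorem.

\begin{theorem}[\cite{ocinneide}]\label{thm-ocinneide}
A law with a continuous, strictly positive density on $(0,\infty)$ is PH if its Laplace transform is rational and has a unique pole of maximal real part.
\end{theorem}

\begin{definition}[$\R_+$-rational series]
A power series in commuting variables is \emph{$\R_+$-rational} if it is obtained from the variables and the non-negative constants by finitely many sums, products, and operations $f\mapsto1/(1-f)$ applied to series without constant term. It is \emph{$\Q_+$-rational} if rational constants suffice.
\end{definition}

Throughout, $\bz(\bs)$ is the vector with entries $z_j=1/(2+s_j)$.

\begin{lemma}\label{lem-series}
If $G\ne0$ is $\R_+$-rational and converges at $\bz(\mathbf0)$, then $G(\bz(\bs))/G(\bz(\mathbf0))$ is an $\MPH{}$ transform.
\end{lemma}

\begin{proof}
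The non-negative multiples of $\MPH{}$ transforms include the non-negative constants and the functions $1/(2+s_j)$. They are closed under sums and products, by mixing chains and by running them in succession. They are also closed under $f\mapsto1/(1-f)$ when $f<1$ at $\bs=\mathbf0$, by repeating a chain a geometric number of times. Take an expression for $G$ and remove the subexpressions that represent zero. Since all coefficients are non-negative, each remaining subexpression converges at $\bz(\mathbf0)$, and those to which the third operation is applied have value less than one there. The claim follows by induction on the expression.
\end{proof}

The next class of measures will record the structure of a finite representation.

\begin{definition}[Polyhedral measures]
Let $V$ be a finite-dimensional real vector space. The class $\cP_d(V)$ consists of the finite sums of measures $c\,A_*(\Leb|_\Pi)$, where $c>0$, $\Pi\subset\R^d$ is a $d$-dimensional polytope, and $A:\R^d\to V$ is affine. Such a measure is called \emph{polyhedral}, and \emph{rational} if all these data can be chosen rational. For $y_0,\dots,y_d\in V$, the \emph{simplex measure} $[y_0,\dots,y_d]$ is the law of $\sum_iw_iy_i$, where $(w_0,\dots,w_d)$ is uniform on the standard simplex.
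\end{definition}

\begin{lemma}\label{lem-poly}
\begin{enumerate}
\item[(a)] The class $\cP_d$ is closed under affine images and under restriction to sets defined by finitely many strict or weak linear inequalities. The product of measures in $\cP_d$ and $\cP_{d'}$ lies in $\cP_{d+d'}$.
\item[(b)] The elements of $\cP_d$ are the finite positive combinations of simplex measures with $d+1$ vertices. For a rational element, the weights and vertices can be chosen rational.
\item[(c)] For real $y_0,\dots,y_d$ and $\sigma>\max_iy_i$,
\[
 \int(\sigma-y)^{-d-1}\,[y_0,\dots,y_d](dy)=\prod_{i=0}^d(\sigma-y_i)^{-1}.
\]
\item[(d)] An absolutely continuous polyhedral measure on $\R^2$ has a density that is continuous outside finitely many lines.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the definition, and (b) from triangulating $\Pi$. Part (c) is the classical Feynman formula. To obtain it, write the product as $\int_{\R_+^{d+1}}\exp(-\sum_i(\sigma-y_i)x_i)\,d\bx$ and integrate first along rays from the origin. In (d), every map $A$ is onto, since otherwise its summand would be singular. The density of a summand is then proportional to the volume of the fibre of $\Pi$ over the given point. This volume vanishes outside the polygon $A(\Pi)$, and is continuous in its interior by Brunn's concavity theorem.
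\end{proof}

\section[Characterization of MPH* for a family of mixed Erlang laws]{Characterization of $\MPH{5}$ for a family of mixed Erlang laws}
\label{sec-criterion}

We now take $n=5$ and number the coordinates $0,\dots,4$. Let $H$ be the space of real cubic forms in $\bxi=(\xi_1,\dots,\xi_4)$. For $\varphi\in H$, put
\[
 p(\bz)=\Bigl(\frac{1+z_1+z_2+z_3+z_4}{5}\Bigr)^3,\qquad
 P_\varphi(\bz)=p(\bz)+\varphi(z_1-1,\dots,z_4-1).
\]
Every monomial of degree at most three in $z_1,\dots,z_4$ has a positive coefficient in $p$. We may therefore fix $\varepsilon>0$ such that $P_\varphi$ has non-negative coefficients for all $\varphi$ in the compact ball
\[
 \cB=\{\varphi\in H:\ |\varphi(\bxi)|\le\varepsilon\|\bxi\|^3\text{ for all }\bxi\in\R^4\}.
\]
Note that $P_\varphi(\mathbf1)=1$. For a signed measure $\nu$ on $\cB$, define the power series
\begin{equation}\label{eq-G}
 G_\nu(\bz)=z_1z_2z_3z_4\int\Bigl(\frac{z_0}{1-z_0P_\varphi(\bz)}\Bigr)^6\nu(d\varphi).
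\end{equation}
In the coordinates
\begin{equation}\label{eq-coordinates}
 \sigma=z_0^{-1}-p(\bz),\qquad \xi_j=z_j-1\quad(1\le j\le4),
\end{equation}
the series converges at every positive $\bz$ with $\sigma>\varepsilon\|\bxi\|^3$, and there
\begin{equation}\label{eq-F}
 G_\nu(\bz)=z_1z_2z_3z_4\,F_\nu(\sigma,\bxi),\qquad
 F_\nu(\sigma,\bxi)=\int\bigl(\sigma-\varphi(\bxi)\bigr)^{-6}\nu(d\varphi).
\end{equation}
The function $F_\nu$ depends on $\nu$ only through the following equivalence relation.

\begin{definition}[Equivalent measures]
Two compactly supported signed measures on $H$ are \emph{equivalent} if, for every $\bxi\in\R^4$, they have the same image under the evaluation map $\varphi\mapsto\varphi(\bxi)$.
\end{definition}

\begin{remark}\label{rem-equivalence}
Expansion in powers of $1/\sigma$ shows that $F_\nu$ determines all moments of $\varphi(\bxi)$. Hence two signed measures on $\cB$ are equivalent if and only if they have the same function $F$, and they then have the same series $G$. By homogeneity, equivalence also amounts to the equality of the integrals of $e^{\varphi(\bxi)}$ for all $\bxi$. Finally, if $\nu$ and $\nu'$ are equivalent non-negative measures, then
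\begin{equation}\label{eq-support}
 |\varphi'(\bxi)|\le\max_{\varphi\in\operatorname{supp}\nu}|\varphi(\bxi)|
 \qquad(\varphi'\in\operatorname{supp}\nu',\ \bxi\in\R^4).
\end{equation}
In particular, $\nu'$ is carried by $\cB$ whenever $\nu$ is.
\end{remark}

Suppose that $\nu$ is equivalent to a finite signed sum $\sum_ac_a[\varphi_{a1},\dots,\varphi_{a6}]$ with vertices in $\cB$. Lemma~\ref{lem-poly}(c) then gives
\begin{equation}\label{eq-products}
 G_\nu(\bz)=z_1z_2z_3z_4\sum_ac_a\prod_{i=1}^6\frac{z_0}{1-z_0P_{\varphi_{ai}}(\bz)}.
\end{equation}

\begin{lemma}\label{lem-law}
Let $\nu$ be a non-zero, non-negative measure on $\cB$. There is a random vector $\bm X_\nu$ in $\R_+^5$ such that
\begin{equation}\label{eq-law}
 \E e^{-\langle\bs,\bm X_\nu\rangle}=G_\nu(\bz(\bs))/G_\nu(\bz(\mathbf0))\in(0,\infty],\qquad \bs\in(-2,\infty)^5.
\end{equation}
It has a strictly positive analytic density on $(0,\infty)^5$. It is the total reward of a countable-state Markov chain in which every state is left at rate $2$ and rewards one coordinate at unit rate.

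If moreover \eqref{eq-products} holds, with real weights $c_a$ and vertices in $\cB$, then the transform is rational, the leading homogeneous part of its reduced denominator is a monomial, and $\bm X_\nu\in\MVPH{5}$.
\end{lemma}

\begin{proof}
Write $G_\nu=\sum_{\mathbf k}g_{\mathbf k}\bz^{\mathbf k}$. The coefficients are non-negative, and vanish unless every $k_j\ge1$. The series converges at $\bz(\mathbf0)=\frac12\mathbf1$, because $z_0P_\varphi\le\frac12$ there. Choose $\mathbf k$ with probability proportional to $g_{\mathbf k}2^{-\sum_jk_j}$. Given $\mathbf k$, let the coordinates of $\bm X_\nu$ be independent Erlang variables with shapes $k_j$ and rate $2$. This proves \eqref{eq-law}, and running through the Erlang phases one at a time gives the chain. The density is a mixture of the functions
\[
 \prod_j\frac{2^{k_j}y_j^{k_j-1}e^{-2y_j}}{(k_j-1)!},
\]
so it is positive on the open orthant and extends to an entire function.

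Now assume \eqref{eq-products}. Then $G_\nu=G_1/G_2$ for polynomials with $G_2(\mathbf0)=1$ and $G_2>0$ on $[0,\frac12]^5$. For large $d$, the polynomial $G_2(\bz(\bs))\prod_j(2+s_j)^d$ is a denominator for the transform, and its leading homogeneous part is $\prod_js_j^d$. Leading homogeneous parts are multiplicative, so that of the reduced denominator is a monomial too.

Fix $\mathbf a\in\R_+^5\setminus\{0\}$, and choose $\lambda\ge2/a_j$ for all $j$ with $a_j>0$. An exponential variable with rate at most $\lambda$ is a geometric sum of exponential variables with rate $\lambda$. Hence $\langle\mathbf a,\bm X_\nu\rangle$ is a mixture of Erlang laws with rate $\lambda$. Its density is continuous and positive, and its transform is $u\mapsto h(\lambda/(\lambda+u))$ for a rational probability generating function $h$. Let $r\in(1,\infty]$ be the radius of convergence of $h$. All poles of the transform lie in the disc $|u+\lambda|\le\lambda/r$. The rightmost point of this disc is a pole: this follows from Pringsheim's theorem if $r<\infty$, and from $h$ being a non-constant polynomial otherwise. Theorem~\ref{thm-ocinneide} shows that $\langle\mathbf a,\bm X_\nu\rangle$ is PH.
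\end{proof}

We can now decide, in terms of $\nu$, when the countable chain can be replaced by a finite one. No restriction is placed on the order or the reward matrix of that finite chain.

\begin{theorem}\label{thm-criterion}
For a non-zero, non-negative measure $\nu$ on $\cB$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\bm X_\nu\in\MPH{5}$;
\item[(ii)] $\nu$ is equivalent to an element of $\cP_5(H)$;
\item[(iii)] $G_\nu$ is $\R_+$-rational.
\end{enumerate}
\end{theorem}

\begin{proof}
If (ii) holds, then Remark~\ref{rem-equivalence} and Lemma~\ref{lem-poly}(b) give \eqref{eq-products} with positive weights, which proves (iii). Lemma~\ref{lem-series} shows that (iii) implies (i). It remains to deduce (ii) from (i).

\emph{Decomposition into communicating classes.} Take a representation $(\balpha,\mathbf T,\mathbf K)$ of $\bm X_\nu$, and delete the states that cannot be reached from $\balpha$. Put $\mathbf M(\bs)=\mathbf T-\Delta(\mathbf K\bs)$. Conditioning on the absorption time gives, for every real $\bs$,
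\[
 \E e^{-\langle\bs,\bm X_\nu\rangle}=p_0+\int_0^\infty\balpha e^{y\mathbf M(\bs)}\mathbf t\,dy\in(0,\infty].
\]
For a communicating class $C$, the diagonal block $\mathbf M_C(\bs)$ is irreducible and has non-negative off-diagonal entries. By the Perron--Frobenius theorem~\cite{berman}, it has a simple real eigenvalue $\rho_C(\bs)$ that exceeds the real parts of all its other eigenvalues. The corresponding left and right eigenvectors are positive, and $\rho_C$ is analytic.

Every class can be reached and leads to absorption. The expectation is therefore finite only if $\rho_C(\bs)<0$ for all $C$. In that case the matrices $\mathbf R_C=(-\mathbf M_C(\bs))^{-1}$ have positive entries, and block triangular inversion yields
\begin{equation}\label{eq-chains}
 \E e^{-\langle\bs,\bm X_\nu\rangle}
 =p_0+\sum\balpha_{C_1}\mathbf R_{C_1}\mathbf T_{C_1C_2}\mathbf R_{C_2}\cdots\mathbf T_{C_{l-1}C_l}\mathbf R_{C_l}\mathbf t_{C_l}.
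\end{equation}
The sum is over the finitely many sequences of distinct classes for which $\balpha_{C_1}$, $\mathbf t_{C_l}$ and all the blocks $\mathbf T_{C_iC_{i+1}}$ are non-zero.

\emph{Expansion at a boundary point.} With $\bz=\bz(\bs)$, the functions \eqref{eq-coordinates} are analytic coordinates centred at $\bs^*=-\mathbf1$. In a small neighbourhood of $\bs^*$, let $\Omega$ be the set where $\sigma>\varepsilon\|\bxi\|^3$. The expectation is finite on $\Omega$, so every $\rho_C$ is negative on $\Omega$ and non-positive at $\bs^*$. Call $C$ \emph{critical} if $\rho_C(\bs^*)=0$.

Let $C$ be critical. If $(l_i)$ and $(r_i)$ are its positive eigenvectors, normalized by $\sum_il_ir_i=1$, then
\[
 \frac{\partial\rho_C}{\partial s_j}=-\sum_{i\in C}l_ir_i\mathbf K_{ij}.
\]
If all these derivatives vanished at $\bs^*$, the class would earn no reward, and $\rho_C$ would be a negative constant. Thus the differential of $\rho_C$ at $\bs^*$ is non-zero. The set $\Omega$ contains an initial segment of every ray from the origin into the half-space $\sigma>0$, so this differential is a negative multiple of $d\sigma$. By the implicit function theorem, $-\rho_C$ is the product of a positive analytic function and $\sigma-h_C(\bxi)$, where $h_C$ is analytic and $h_C(\mathbf0)=0$. Since $\rho_C<0$ on $\Omega$,
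\begin{equation}\label{eq-upper}
 h_C(\bxi)\le\varepsilon\|\bxi\|^3\qquad\text{for small }\bxi.
\end{equation}

Let $\bs\to\bs^*$ within $\Omega$. For a critical class, $-\rho_C\mathbf R_C$ converges to the Perron projection of $\mathbf M_C(\bs^*)$, whose entries are positive. For any other class, $\mathbf R_C$ itself converges to a matrix with positive entries. Equations \eqref{eq-F}, \eqref{eq-law} and \eqref{eq-chains} therefore give a finite expansion
\begin{equation}\label{eq-expansion}
 F_\nu(\sigma,\bxi)=\sum_a\bigl(c_a+o(1)\bigr)\prod_{i=1}^{k_a}\frac1{\sigma-h_{ai}(\bxi)},\qquad c_a>0.
\end{equation}
Here $k_a$ is the number of critical classes in the $a$-th sequence, and the $h_{ai}$ are their functions $h_C$. A positive $p_0$ counts as a term with $k_a=0$. Setting $\bxi=\mathbf0$ and using $F_\nu(\sigma,\mathbf0)=\nu(H)\sigma^{-6}$, we obtain
\begin{equation}\label{eq-mass}
 k_a\le6\ \text{ for all }a,\qquad\sum_{a:\,k_a=6}c_a=\nu(H).
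\end{equation}

\emph{Order of contact.} We claim that $h_{ai}(\bxi)=O(\|\bxi\|^3)$ whenever $k_a=6$. Suppose that this fails for some such pair $(a,i)$. The lowest homogeneous part of $h_{ai}$ then has degree at most two. By \eqref{eq-upper} it is non-positive, so it is negative at some point $\bxi_0$.

Put $\bxi=t\bxi_0$ and $\sigma=t^{5/2}$, and let $t\downarrow0$. These points lie in $\Omega$, and $\sigma^6F_\nu\to\nu(H)$ by \eqref{eq-F}. By \eqref{eq-upper}, each of the positive factors $\sigma/(\sigma-h_C(\bxi))$ has upper limit at most one. The factor belonging to $(a,i)$ tends to zero. After multiplication by $\sigma^6$, the terms of \eqref{eq-expansion} with fewer than six factors also tend to zero. Hence \eqref{eq-mass} gives $\nu(H)\le\nu(H)-c_a$, a contradiction.

\emph{Passage to the limit.} For $k_a=6$, let $\varphi_{ai}\in H$ be the cubic part of $h_{ai}$. Since cubic forms are odd, \eqref{eq-upper} shows that $\varphi_{ai}\in\cB$. Fix any $(\sigma,\bxi)$ with $\sigma>\varepsilon\|\bxi\|^3$. Evaluate \eqref{eq-expansion} at $(t^3\sigma,t\bxi)$, multiply by $t^{18}$, and let $t\downarrow0$. The left-hand side does not depend on $t$. The terms with $k_a<6$ are $O(t^3)$, by \eqref{eq-upper}. We conclude that
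\[
 F_\nu(\sigma,\bxi)=\sum_{a:\,k_a=6}c_a\prod_{i=1}^6\frac1{\sigma-\varphi_{ai}(\bxi)}.
\]
By Lemma~\ref{lem-poly}(c) and Remark~\ref{rem-equivalence}, $\nu$ is equivalent to $\sum_{a:\,k_a=6}c_a[\varphi_{a1},\dots,\varphi_{a6}]\in\cP_5(H)$.
\end{proof}

\section{Polyhedral measures with prescribed marginals}
\label{sec-marginals}

Let $\pi_j:\R^3\to\R^2$ be the projection that omits coordinate $j$. By the \emph{marginals} of a signed measure on $\R^3$ we mean its images under $\pi_1$, $\pi_2$ and $\pi_3$. In this section we construct marginals that are always realized by a non-negative measure, but are realized by a polyhedral one only if a given computation halts.

Fix a deterministic Turing machine $\cM$ whose halting problem is complete for the recursively enumerable sets. By letting it count its steps on the tape, we may assume that it never returns to an earlier configuration. Denote its tape symbols, including the blank, by $1,\dots,B-1$.

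We run $\cM$ on two stacks, which hold the tape to the left and to the right of the head. The scanned symbol is stored in the state. The resulting machine has states $1,\dots,Q$, each attached to one of the stacks. A \emph{writing} state pushes a prescribed symbol and passes to a prescribed state. A \emph{reading} state removes the top symbol, if there is one, and passes to a state determined by that symbol or by the stack being empty. One step of $\cM$ is a write on one stack followed by a read from the other, with an empty stack interpreted as a blank.

The run on an input word $\omega$ starts in the reading state $1$, with the first stack empty and $\omega$ on the second. If $\cM$ halts, the run enters a final reading state. This state pops the first stack repeatedly, and the run ends when it finds the stack empty. Thus every write is immediately preceded by a read, and no configuration occurs twice.

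We represent stack contents by step functions with integral zero. Let $\psi_\emptyset$ equal $1$ on $(0,\frac1{2B})$, $-1$ on $(\frac1{2B},\frac1B)$, and zero elsewhere. For a symbol $a$ and a word $u$, put
\[
 \psi_{au}(x)=\psi_u(Bx-a).
\]
Then $\psi_u$ equals $1$ and $-1$ on the two halves of an open interval $I_u\subset(0,1)$, and vanishes elsewhere. The base-$B$ expansions of the points of $I_u$ begin with $u$ followed by $0$, so these intervals are pairwise disjoint.

\begin{lemma}\label{lem-map}
There are disjoint open rectangles $R_1,\dots,R_N$ with rational vertices, and a map $\cT$ from $R=\bigcup_eR_e$ to $(0,\infty)^2$, with the following properties.
\begin{enumerate}
\item[(a)] On $R_e$, the map $\cT$ changes only one coordinate $j(e)$. It does so by an invertible rational affine function of that coordinate, which takes the corresponding side of $R_e$ to an interval disjoint from that side.
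\item[(b)] For a word $\omega$, let $\eta_0$ have density $\psi_\emptyset(x_1-1)\psi_\omega(x_2-1)$, and put $\eta_{t+1}=\cT_*\eta_t$. Each $\eta_t$ is carried by $R$, and the image of $\eta_t|_{R_e}$ under $\bx\mapsto x_{j(e)}$ is zero for every $e$.
\item[(c)] The non-zero measures $\eta_t$ are carried by pairwise disjoint open rectangles $W_t$ with rational vertices. On the four quarters of $W_t$, the density of $\eta_t$ equals $\pm b_t$ in a checkerboard pattern, where $b_t\in(0,1]$ is rational. If $\eta_{t+1}\ne0$, then $\cT$ maps almost every point of $W_t$ into $W_{t+1}$.
\item[(d)] We have $\eta_t=0$ for some $t$ if and only if $\cM$ halts on $\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first associate a piecewise affine map with each stack operation.
\begin{itemize}
\item Writing $a$ is the map $x\mapsto(x+a)/B$ on $(0,1)$. It takes $\psi_u\,dx$ to $B\psi_{au}\,dx$.
\item Reading $a$ is the map $x\mapsto Bx-a$ on $(a/B,(a+1)/B)$. It takes $\psi_{au}\,dx$ to $B^{-1}\psi_u\,dx$.
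\item Reading an empty stack is a map on $I_\emptyset$. Cut each half of $I_\emptyset$ into two intervals of relative lengths $(1+\kappa)/2$ and $(1-\kappa)/2$. Map the first affinely onto the half containing it, and the second onto the other half. This takes $\psi_\emptyset\,dx$ to $\kappa\psi_\emptyset\,dx$. We use $\kappa=0$ in the final state, and $\kappa=1/B$ in all others.
\end{itemize}

Call $(i,i')+(0,1)^2$ the cell $(i,i')$, and place state $q$ in the cell $(q,q)$. Give each transition its own integer $i>Q$. The transition that ends the run is regarded as leading from the final state to itself. A transition from $q$ to $q'$ that acts on the first stack is carried out along the cells
\[
 (q,q)\longrightarrow(i,q)\longrightarrow(i,q')\longrightarrow(q',q'),
\]
where the middle move is omitted if $q=q'$. In the local coordinates of the cells, the first move applies the stack operation to the first coordinate. The other moves are translations of whole cells. For the second stack, exchange the two coordinates. Let the $R_e$ be the affine pieces of all these moves. Different transitions use different intermediate cells, so the pieces are disjoint, and (a) holds.

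By induction, $\eta_t$ lies in a single cell, where in local coordinates it has density $b_t\psi_u(x_1)\psi_{u'}(x_2)$. Here $u$ and $u'$ are the current stack contents, and we let $W_t$ be the rectangle $I_u\times I_{u'}$ in that cell. Each $R_e$ spans its whole cell in the direction other than $j(e)$, and each $\psi_u$ has integral zero. This gives (b).

A write multiplies $b_t$ by $B$, and a read multiplies it by $1/B$, except that the read which ends the run multiplies it by zero. This proves (d). Since $b_0=1$ and every write is immediately preceded by a read, $b_t\le1$. Finally, the cell and the two stack contents determine the rest of the run, so they cannot recur. The rectangles $W_t$ are therefore disjoint, and (c) follows.
\end{proof}

The next step lifts the identity $\sum_t\eta_t-\cT_*\sum_t\eta_t=\eta_0$ to three dimensions. Each piece of $\cT$ receives its own horizontal slab, which holds a density and its complement on two separate sheets.

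\begin{theorem}\label{thm-marginals}
There are a cube $\cK=[0,M]^3$ with $M$ an integer, and rational measures $\beta_0,\beta\in\cP_2(\R^3)$ carried by $\cK$, with the following property. For a word $\omega$, define the signed measure $\mu_\omega^\circ=\beta_0+\eta_0\otimes\delta_0$, with $\eta_0$ as in Lemma~\ref{lem-map}. Then there is a non-negative measure $\mu_\omega$ on $\cK$ such that:
\begin{enumerate}
\item[(a)] the difference $\gamma=\mu_\omega-\mu_\omega^\circ$ has zero marginals, and $|\gamma|\le\beta$;
\item[(b)] if $\cM$ halts on $\omega$, then $\mu_\omega$, $\beta+\gamma$ and $\beta-\gamma$ are rational elements of $\cP_2(\R^3)$;
\item[(c)] if $\cM$ does not halt on $\omega$, then no polyhedral measure has the same marginals as $\mu_\omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\zeta_e$ be the increasing affine bijection from the side of $R_e$ in direction $j(e)$ onto $(e,e+1)$. Define $f,g:R\to\R^3$ by
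\[
 f(\bx)=\bigl(\bx,\zeta_e(x_{j(e)})\bigr),\qquad
 g(\bx)=\bigl(\cT\bx,\zeta_e(x_{j(e)})\bigr),\qquad \bx\in R_e.
\]
Let $\ell$ be Lebesgue measure on $R$, and put $\eta=\sum_{t\ge0}\eta_t$. By Lemma~\ref{lem-map}, $|\eta|\le\ell$ and $\eta-\cT_*\eta=\eta_0$. Set
\[
 \beta_0=f_*\ell+g_*\ell,\qquad
 \beta=\beta_0+\Leb|_{(1,2)^2}\otimes\delta_0,\qquad
 \mu_\omega=f_*(\ell+\eta)+g_*(\ell-\eta),
\]
and take $M$ large enough that $\cK$ carries $\beta$. Then $\mu_\omega\ge0$, and $\gamma=f_*\eta-g_*\eta-\eta_0\otimes\delta_0$ satisfies $|\gamma|\le\beta$.

The image of $\gamma$ under $\pi_3$ is $\eta-\cT_*\eta-\eta_0=0$. The images of $\eta_0\otimes\delta_0$ under $\pi_1$ and $\pi_2$ vanish. Now fix $e$, write $j=j(e)$, and let $j'=3-j$ be the other planar coordinate. On $R_e$ we have $\pi_jf=\pi_jg$, so the contributions of $R_e$ to the $\pi_j$-marginal of $\gamma$ cancel. The maps $\pi_{j'}f$ and $\pi_{j'}g$ depend only on $x_j$, so its contributions to the $\pi_{j'}$-marginal vanish by Lemma~\ref{lem-map}(b). This proves (a).

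If $\cM$ halts, the density of $\eta$ is a rational step function on finitely many rational rectangles. This proves (b).

For (c), suppose that $\cM$ does not halt and that a polyhedral measure $\mu'$ has the same marginals as $\mu_\omega$. Its images under $\pi_1$ and $\pi_2$ are those of $\beta_0$. In particular, $\mu'$ is carried by the slabs $e<x_3<e+1$. Consider one slab, with $j$ and $j'$ as above. The $\pi_{j'}$-marginal shows that, almost everywhere, $x_j$ equals either $\zeta_e^{-1}(x_3)$ or its image under the affine function in Lemma~\ref{lem-map}(a). The $\pi_j$-marginal shows that $x_{j'}$ lies in the corresponding side of $R_e$. Thus $\mu'$ is carried by the sheets $f(R_e)$ and $g(R_e)$, which are pairwise disjoint.

We may therefore write $\mu'=f_*\mu_1+g_*\mu_2$ for non-negative measures $\mu_1,\mu_2$ on $R$. On $R_e$ the map $\pi_jf=\pi_jg$ is injective, so the $\pi_j$-marginal gives $\mu_1+\mu_2=2\ell$. Hence $\mu_1=\ell+\eta'$ and $\mu_2=\ell-\eta'$, with $|\eta'|\le\ell$. The measure $\mu_1$ is polyhedral by Lemma~\ref{lem-poly}(a). By Lemma~\ref{lem-poly}(d), $\eta'$ has a density that is continuous outside a finite set $\mathcal L$ of lines.

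The $\pi_3$-marginal gives $\eta'-\cT_*\eta'=\eta_0$. Consequently $\theta=\eta'-\eta$ satisfies $\theta=\cT_*\theta$, and so $|\theta|\le\cT_*|\theta|$. The two sides have the same total mass, so they are equal. Since $\theta$ is absolutely continuous, Lemma~\ref{lem-map}(c) gives
\[
 |\theta|(W_{t+1})=|\theta|(\cT^{-1}W_{t+1})\ge|\theta|(W_t),\qquad t\ge0.
\]
There are infinitely many disjoint rectangles $W_t$, and $|\theta|$ is finite. It follows that $|\theta|(W_t)=0$ for every $t$. Thus $\eta'$ agrees with $\eta_t$ on $W_t$, and its density jumps across both midlines of $W_t$. Both midlines must belong to $\mathcal L$. The centres of the $W_t$ are then infinitely many distinct crossing points of a finite set of lines, which is impossible.
\end{proof}

\section[Undecidability of membership in MPH*]{Undecidability of membership in $\MPH{n}$}
\label{sec-main}

Theorem~\ref{thm-marginals} prescribes three marginals, whereas equivalence on $H$ prescribes the image of a measure at every $\bxi$. To connect them we add two coordinates. These absorb the dependence on the unknown run at all $\bxi$, while still allowing the three marginals to be recovered.

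Define an injective linear map $\Phi:\R^5\to H$ by
\[
 \Phi_{\bx}(\bxi)=c\bigl[\xi_4^2(x_1\xi_1+x_2\xi_2+x_3\xi_3+x_4\xi_4)+x_5\,\xi_1\xi_2\xi_3\bigr].
\]
The rational constant $c>0$ is chosen so that $\Phi$ maps $\cK\times[0,2]\times[0,1]$ into $\cB$. We have $\Phi_{\bx}(\bxi)=\langle\bx,\bv(\bxi)\rangle$, where
\begin{equation}\label{eq-cubic}
 \bv(\bxi)=c\,(\xi_4^2\xi_1,\ \xi_4^2\xi_2,\ \xi_4^2\xi_3,\ \xi_4^3,\ \xi_1\xi_2\xi_3)
 \quad\text{satisfies}\quad v_1v_2v_3=v_4^2v_5.
\end{equation}

In the plane of $(x_4,x_5)$, let $S$ be the image of Lebesgue measure on $[0,1]^3$ under $(y_1,y_2,y_3)\mapsto(y_1+y_2,y_3)$. Let
\[
 D=(\delta_2-2\delta_1+\delta_0)\otimes(\delta_1-\delta_0),
\]
and let $D_+$ and $D_-$ be its positive and negative parts. Then
\begin{equation}\label{eq-SD}
 \widehat D(v_4,v_5)=(e^{v_4}-1)^2(e^{v_5}-1)=v_4^2v_5\,\widehat S(v_4,v_5).
\end{equation}

For a signed measure $\mu$ on $\cK$, let $J\mu$ be the signed measure on $\cK$ with density $\bx\mapsto\mu(\{\bx':\bx'\le\bx\})$, the order being coordinatewise. Equivalently, $J\mu$ is obtained by restricting $\mu\otimes\Leb|_\cK$ to $\{(\bx',\bx):\bx'\le\bx\}$ and projecting onto $\bx$. Thus $J$ preserves non-negativity, and takes rational elements of $\cP_2$ to rational elements of $\cP_5$.

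With the notation of Theorem~\ref{thm-marginals}, define
\begin{align}
 \nu_\omega&=\Phi_*\bigl(\mu_\omega\otimes S+J(\beta+\gamma)\otimes D_++J(\beta-\gamma)\otimes D_-\bigr),\label{eq-nu}\\
 \nu_\omega^\circ&=\Phi_*\bigl(\mu_\omega^\circ\otimes S+J\beta\otimes(D_++D_-)\bigr).\label{eq-nu0}
\end{align}
Both are carried by $\cB$. The first is non-zero and non-negative, but depends on the whole run. The second is signed, but can be written down directly from $\omega$.

\begin{lemma}\label{lem-equivalent}
The measures $\nu_\omega$ and $\nu_\omega^\circ$ are equivalent.
\end{lemma}

\begin{proof}
Their difference is $\Phi_*(\gamma\otimes S+J\gamma\otimes D)$. By Fubini's theorem,
\[
 v_1v_2v_3\,\widehat{J\gamma}(v_1,v_2,v_3)=\int\prod_{j=1}^3\bigl(e^{v_jM}-e^{v_jx_j}\bigr)\,\gamma(d\bx).
\]
Expand the product. Every term that does not involve all of $x_1,x_2,x_3$ integrates to zero, since $\gamma$ has zero marginals. The right-hand side is therefore $-\widehat\gamma(v_1,v_2,v_3)$. At $\bv=\bv(\bxi)$, equations \eqref{eq-cubic} and \eqref{eq-SD} now give
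\[
 \widehat\gamma\,\widehat S+\widehat{J\gamma}\,\widehat D
 =\bigl(v_4^2v_5-v_1v_2v_3\bigr)\,\widehat{J\gamma}\,\widehat S=0.
\]
So $e^{\varphi(\bxi)}$ has the same integral under both measures for every $\bxi$, and Remark~\ref{rem-equivalence} applies.
\end{proof}

\begin{lemma}\label{lem-recover}
If $\nu_\omega$ is equivalent to a polyhedral measure on $H$, then some polyhedral measure on $\R^3$ has the same marginals as $\mu_\omega$.
\end{lemma}

\begin{proof}
Let $\nu'$ be polyhedral and equivalent to $\nu_\omega$. We first show that its support lies in $\Phi(\R^5)$. For $\varphi\in\operatorname{supp}\nu'$, the bound \eqref{eq-support} gives
\[
 |\varphi(\bxi)|\le\mathrm{const}\cdot\bigl(\xi_4^2\|\bxi\|+|\xi_1\xi_2\xi_3|\bigr).
\]
Write $\varphi=\varphi_3+\xi_4\varphi_2+\xi_4^2\varphi_1+\xi_4^3\varphi_0$, where $\varphi_i$ is a form of degree $i$ in $(\xi_1,\xi_2,\xi_3)$. On each hyperplane $\xi_j=0$ with $j\le3$, the bound says that $\varphi=O(\xi_4^2)$ as $\xi_4\to0$. Hence $\varphi_3$ and $\varphi_2$ vanish on all three hyperplanes, and are divisible by $\xi_1\xi_2\xi_3$. It follows that $\varphi_2=0$ and that $\varphi_3$ is a constant multiple of $\xi_1\xi_2\xi_3$. Thus $\varphi\in\Phi(\R^5)$.

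Using $\Phi$, we may now regard $\nu'$ and $\nu_\omega$ as measures on $\R^5$, and $\nu'$ remains polyhedral. Their transforms agree at every point $\bv(\bxi)$. Fix $j\le3$. As $\bxi$ ranges over the points with $\xi_j=0$ and $\xi_4\ne0$, the vector $\bv(\bxi)$ ranges over all points with $v_j=v_5=0$ and $v_4\ne0$. By continuity, the transforms agree on the whole subspace $v_j=v_5=0$. The two measures therefore have the same image under
\[
 \bx\longmapsto\bigl(\pi_j(x_1,x_2,x_3),\,x_4\bigr).
\]

Restrict both measures to $0<x_4<1$, and project onto the first three coordinates. The resulting measures have the same marginals. The one obtained from $\nu'$ is polyhedral by Lemma~\ref{lem-poly}(a). The one obtained from $\nu_\omega$ is $\frac12\mu_\omega$, because the strip $0<x_4<1$ has mass $\frac12$ under $S$ and mass zero under $D_\pm$. Multiplying by two completes the proof.
\end{proof}

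We have now assembled everything needed for the main theorem.

\begin{theorem}\label{thm-main}
Let $n\ge5$. There are a constant $d_0$ and an algorithm that, given a word $\omega$, produces two polynomials in $n$ variables, with rational coefficients and degree at most $d_0$, whose quotient $L_\omega$ is the Laplace transform of a random vector $\bm X_\omega$ in $\R_+^n$ with the following properties.
\begin{enumerate}
\item[(i)] The vector $\bm X_\omega$ has a strictly positive analytic density on $(0,\infty)^n$. It has a countable-state Markov reward representation in which every state is left at rate $2$ and rewards one coordinate at unit rate.
\item[(ii)] We have $\bm X_\omega\in\MVPH{n}$, and the leading homogeneous part of the reduced denominator of $L_\omega$ is a monomial. In particular, the factorization condition of \cite[Theorem~4.2]{peralta} holds.
\item[(iii)] We have $\bm X_\omega\in\MPH{n}$ if and only if $\cM$ halts on $\omega$.
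\end{enumerate}
Consequently, membership in $\MPH{n}$ is undecidable, even among laws that satisfy \emph{(i)} and \emph{(ii)} and have a rational transform of degree at most $d_0$.
\end{theorem}

\begin{proof}
First let $n=5$, and put $\bm X_\omega=\bm X_{\nu_\omega}$. By Lemma~\ref{lem-equivalent}, $G_{\nu_\omega}=G_{\nu_\omega^\circ}$. In \eqref{eq-nu0}, only the term $\Phi_*(\eta_0\otimes\delta_0\otimes S)$ depends on $\omega$. The rest is a fixed rational element of $\cP_5(H)$ carried by $\cB$. The variable term is a signed sum of the images of Lebesgue measure on four five-dimensional boxes, whose rational vertices are computable from $\omega$. Each box can be cut into $5!$ simplices.

We thus obtain \eqref{eq-products} with computable rational weights and vertices, and with a number of terms that does not depend on $\omega$. By \eqref{eq-law}, the transform $L_\omega$ is computable, and has rational coefficients and bounded degree. Lemma~\ref{lem-law} gives (i) and (ii).

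If $\cM$ halts on $\omega$, then Theorem~\ref{thm-marginals}(b) and \eqref{eq-nu} show that $\nu_\omega$ is a rational element of $\cP_5(H)$. Hence $\bm X_\omega\in\MPH{5}$ by Theorem~\ref{thm-criterion}. Conversely, suppose that $\bm X_\omega\in\MPH{5}$. By Theorem~\ref{thm-criterion}, $\nu_\omega$ is equivalent to a polyhedral measure. By Lemma~\ref{lem-recover}, some polyhedral measure has the same marginals as $\mu_\omega$. Theorem~\ref{thm-marginals}(c) then shows that $\cM$ halts on $\omega$.

For $n>5$, append $n-5$ independent exponential coordinates with rate $2$, as in the extension argument of~\cite{peralta}. Properties (i) and (ii) are preserved, since PH laws are closed under convolution. A finite representation of the original vector extends by adding $n-5$ states in series. A finite representation of the enlarged vector gives one of the original by deleting reward columns. Hence (iii) is preserved too.
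\end{proof}

\begin{corollary}\label{cor-consequences}
Let $n\ge5$, and consider rational functions in $n$ variables with rational coefficients.
\begin{enumerate}
\item[(a)] The set of those that are $\MPH{n}$ transforms is recursively enumerable, and is complete for that class of sets.
\item[(b)] No computable function of an $\MPH{n}$ transform bounds the order of its smallest representation, even for transforms of degree at most $d_0$.
\item[(c)] Suppose that an algorithm lists a sequence of decidable tests, each passed by every $\MPH{n}$ transform. Then some law in $\MVPH{n}\setminus\MPH{n}$ with a strictly positive analytic density passes all the tests.
\end{enumerate}
\end{corollary}

\begin{proof}
Fix an order $m$. A representation of order $m$ is a solution of finitely many polynomial equations and inequalities in the entries of $(\balpha,\mathbf T,\mathbf K)$. These are the sign constraints, the condition $\det\mathbf T\ne0$, and the identity \eqref{eq-kulkarni} with denominators cleared. The existence of a solution is decidable by Tarski's theorem on the first-order theory of the reals~\cite{tarski}. Searching over $m$ shows that the set in (a) is recursively enumerable, and Theorem~\ref{thm-main} gives completeness. A computable bound on $m$ would make the search finite, which proves (b).

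For (c), suppose that every $L_\omega$ outside $\MPH{n}$ failed one of the tests. Running the tests would then enumerate the words on which $\cM$ does not halt, which is impossible.
\end{proof}

\begin{corollary}\label{cor-series}
No algorithm decides whether a rational power series in five commuting variables, with non-negative rational coefficients, is $\R_+$-rational. The same holds for $\Q_+$-rationality.
\end{corollary}

\begin{proof}
The series $G_{\nu_\omega}$ has non-negative coefficients, and is given by a rational function over $\Q$ that is computable from $\omega$. If $\cM$ halts, then $\nu_\omega$ is a rational element of $\cP_5(H)$, so \eqref{eq-products} shows that the series is $\Q_+$-rational. Otherwise it is not $\R_+$-rational, by Theorems~\ref{thm-criterion} and~\ref{thm-main}.
\end{proof}

\begin{remark}
By the Kleene--Sch\"utzenberger theorem~\cite{berstel}, a series is $\R_+$-rational exactly when it equals $\mathbf c(\mathbf I-\sum_jz_j\mathbf A_j)^{-1}\mathbf b$ for some non-negative matrices and vectors. Without the sign restriction, every rational function analytic at the origin has this form; this is the realization theorem used in \cite[Theorem~3.1]{peralta}. Corollary~\ref{cor-series} says that the corresponding positive realization problem for multidimensional linear systems is undecidable.
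\end{remark}

\section{Concluding remarks}
\label{sec-remarks}

In one dimension, a mixture of Erlang laws with a common rate is PH as soon as its transform is rational, as the proof of Lemma~\ref{lem-law} shows. From dimension five onward, the same hypotheses leave membership in $\MPH{}$ as hard as the halting problem. Criteria such as the factorization condition remain useful for excluding particular laws, and particular families may admit effective characterizations. By Corollary~\ref{cor-consequences}, however, no effective list of such criteria describes the whole class.

The source of the difficulty is cancellation of poles. The transforms $L_\omega$ have bounded degree, but every finite representation must reproduce the run of the machine among poles that the transform does not display. Theorem~\ref{thm-criterion} makes these poles accessible, as the vertices of a polyhedral measure.

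Our argument does not settle the dimensions $n=2,3,4$. It uses three variables for the marginal problem, one to isolate that problem in Lemma~\ref{lem-recover}, and one for the variable $\sigma$. It also does not cover rationality over the non-negative integers, since the denominators in our representations depend on the run. The most interesting remaining question is whether the bivariate class $\MPH{2}$ admits an effective characterization.

\end{document}
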